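\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\BS}{\mathbb S}
\newcommand{\BA}{\mathbb A}
\newcommand{\calC}{\mathcal C}
\newcommand{\calD}{\mathcal D}
\newcommand{\calL}{\mathcal L}
\newcommand{\calM}{\mathcal M}
\newcommand{\calR}{\mathcal R}
\newcommand{\calS}{\mathcal S}
\newcommand{\dW}{\dot W}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Op}{\operatorname{Op}}
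\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ii}{\mathrm i}
\newcommand{\ph}{\mathsf e}
\newcommand{\one}{\mathbf 1}

\title[An unconditional Weyl law for commutators]{An unconditional Weyl law for commutators on quantum Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L87, 47B10; Secondary 46L52, 46E35}
\keywords{Quantum Euclidean spaces, commutators, weak Schatten class, Weyl law, Sobolev spaces}

\begin{document}

\begin{abstract}
We consider commutators of homogeneous Fourier multipliers of order $\epsilon$ with tempered distributions $x$ on a quantum Euclidean space, for $\max\{-\frac d2,1-d\}<\epsilon<1$. If the gradient of the multiplier is locally integrable, we prove that the Weyl law for the singular values holds for every $x$, the limit being allowed to be infinite. For the fractional Laplacian, a bound of the critical order along a single sequence of indices, however sparse, therefore forces $x\in\dW^1_{d/(1-\epsilon)}$. This removes the weak Schatten hypothesis from a theorem of Pang, Wang and Zhang, and appears to be new even for the Riesz transforms on $\RR^d$. We also determine all pairs of a homogeneous multiplier and a symbol whose commutator belongs to the critical weak Schatten class.
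\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In Connes' quantized calculus \cite{C1994}, the differential of a function is a commutator, and its order as an infinitesimal is read from the decay of its singular values. On $\RR^d$, $d\ge2$, the basic example is the commutator of a Riesz transform with a function $f$. Janson and Wolff \cite{JW1982} showed that it belongs to the Schatten class $\calL_d$ only when $f$ is constant. It belongs to the weak class $\calL_{d,\infty}$ exactly when $\nabla f\in L_d$ \cite{CST1994,LMSZ2017}. Frank, Sukochev and Zanin found the asymptotics of its singular values \cite{FSZ2023}, and then proved the corresponding results for $[(-\Delta)^{\epsilon/2},M_f]$, whose critical exponent is $\frac d{1-\epsilon}$ \cite{FSZ2024}.

In the noncommutative setting, quantum differentiability on quantum Euclidean spaces $\RR^d_\theta$ was studied by McDonald, Sukochev and Xiong \cite{MSX2020}. Weyl laws for operator-valued Sobolev functions and smooth homogeneous multipliers are due to McDonald, Xiong and Zhang \cite{MXZ2026}, and fractional Laplacians on quantum tori were treated by Zhang \cite{Z2026}. Our starting point is the theorem of Pang, Wang and Zhang \cite[Theorem 1.1]{PWZ2026}. For $d\ge2$, $-\frac d2<\epsilon<1$, $\epsilon\ne0$ and any $\theta$, it says that a tempered distribution $x$ lies in $\dW^1_{d/(1-\epsilon)}(\RR^d_\theta)$ if and only if $[(-\Delta_\theta)^{\epsilon/2},M_x]\in\calL_{d/(1-\epsilon),\infty}$, and that in this case the singular values obey a Weyl law.

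Two recent papers go further in the commutative case. Frank \cite{F2026} proved the weak Schatten upper bound for every multiplier whose gradient is in weak $L_p$. Hyt\"onen \cite{H2026} showed, for general singular integrals, that the lower limit of the rescaled singular values is comparable to the Sobolev norm, provided that the commutator is already known to be in the weak Schatten class.

All of these asymptotic results assume either that the symbol is in the Sobolev space or that \emph{all} singular values satisfy the critical bound. They leave open whether the singular values of a rough symbol can return to the critical order along a subsequence. We show that they cannot, and at the same time we replace the fractional Laplacian by a general rough homogeneous multiplier.

\medskip

We introduce the notation needed for the statements; details are in Sections \ref{s:pre} and \ref{s:def}. Let $d\ge1$ and let $\theta$ be any real antisymmetric $d\times d$ matrix. The algebra $\calM=L_\infty(\RR^d_\theta)$ acts on $L_2(\RR^d)$. Its trace is normalized as $\tau=(2\pi)^{-d}\tau_\theta$, where $\tau_\theta$ is the trace used in \cite{PWZ2026}. Let $\calD_j$ be multiplication by the $j$-th coordinate, $\partial_jx=[\calD_j,x]$, and $v\cdot\partial x=\sum_jv_j\partial_jx$ for $v\in\CC^d$. Under the standard identification of $L_2(\RR^d)$ with $L_2(\RR^d_\theta)$, the operator $g(\calD)$ becomes the Fourier multiplier with symbol $g$, and $[|\calD|^\epsilon,x]$ becomes $[(-\Delta_\theta)^{\epsilon/2},M_x]$. Throughout the paper,
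\[
\max\Big\{-\frac d2,1-d\Big\}<\epsilon<1,\qquad p=\frac d{1-\epsilon}.
\]
Equivalently, $p_d<p<\infty$, where $p_d=\max\{1,\frac{2d}{d+2}\}$.

We say that $g\in L_{2,\loc}(\RR^d)$ is \emph{of order $\epsilon$} if its distributional gradient is homogeneous of degree $\epsilon-1$. This means that for each $\Lambda>0$ there is a constant $c_\Lambda$ with
\begin{equation}\label{eq:hom}
g(\Lambda\xi)=\Lambda^\epsilon g(\xi)+c_\Lambda\quad\text{a.e.}
\end{equation}
Examples are $|\xi|^\epsilon\Omega(\xi/|\xi|)$ with $\Omega\in L_2(\BS^{d-1})$, and $\log|\xi|$ when $\epsilon=0$. We put $\mu(t,T)=\infty$ if $T$ is not bounded, and $\tau(|y|^p)=\infty$ if the distribution $y$ is not in $L_p(\RR^d_\theta)$.

\begin{theorem}\label{thm:main}
Let $g$ be of order $\epsilon$, let $x\in\calS'(\RR^d_\theta)$, and let $T=[g(\calD),x]$.
\begin{description}
\item[(i)] If $\nabla g$ is locally integrable, then the following limit exists in $[0,\infty]$, and
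\begin{equation}\label{eq:weyl}
\lim_{t\to\infty}t\,\mu(t,T)^p=\frac1d\int_{\BS^{d-1}}\tau\big(|\nabla g(s)\cdot\partial x|^p\big)\,dS(s).
\end{equation}
\item[(ii)] Without that assumption, $T$ is a nonzero element of $\calL_{p,\infty}$ if and only if $g$ and $x$ are nonconstant, $\nabla g\in L_{p,\infty}(\RR^d)$ and $x\in\dW^1_p(\RR^d_\theta)$. In this case $\|T\|_{p,\infty}\asymp_g\|x\|_{\dW^1_p}$.
\end{description}
\end{theorem}

By homogeneity, $\nabla g\in L_{p,\infty}(\RR^d)$ means that $\nabla g$ is a function whose restriction to the sphere is in $L_p$. Taking $g=|\xi|^\epsilon/\epsilon$ or $g=\log|\xi|$ gives the following.

\begin{corollary}\label{cor:main}
Let $I_\epsilon=\epsilon^{-1}(-\Delta_\theta)^{\epsilon/2}$ for $\epsilon\neq0$, and $I_0=\frac12\log(-\Delta_\theta)$. For every $x\in\calS'(\RR^d_\theta)$,
\[
\lim_{t\to\infty}t\,\mu(t,[I_\epsilon,M_x])^p=\frac1{d(2\pi)^d}\int_{\BS^{d-1}}\tau_\theta(|s\cdot\partial x|^p)\,dS(s),
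\]
and the following conditions are equivalent:
\begin{description}
\item[(i)] $\liminf_{t\to\infty}t^{1/p}\mu(t,[I_\epsilon,M_x])<\infty$;
\item[(ii)] $[I_\epsilon,M_x]\in\calL_{p,\infty}$;
\item[(iii)] $x\in\dW^1_p(\RR^d_\theta)$.
\end{description}
\end{corollary}

For $\epsilon\ne0$ and $d\ge2$, the equivalence of (ii) and (iii), and the formula under these conditions, are the theorem of \cite{PWZ2026}. The implication from (i) is the main new point. To our knowledge it is new also for $\theta=0$, for fractional Laplacians as well as for Riesz transforms. For instance, for these operators $\liminf t^{1/p}\mu(t,T)=0$ alone implies that the symbol is constant, whereas the corresponding corollary in \cite{H2026}, in its more general setting, also assumes a finite upper limit. Passing from an upper to a lower limit is a familiar difficulty for nonconvex descriptions of Sobolev spaces; the model result there is due to Bourgain and Nguyen \cite{BN2006}.

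For $d\geq2$ the range of $\epsilon$ is optimal at the lower end. Indeed, let $g=|\xi|^\epsilon$ with $-d<\epsilon\le-\frac d2$, and let $x\ne0$ be a Schwartz element. Choose $\phi\in C_c^\infty(\RR^d\setminus\{0\})$ with $(x\phi)(0)\ne0$. Then $T\phi=g\cdot x\phi-x(g\phi)\notin L_2$; compare \cite[Lemma 3.3]{FSZ2024}. At the other end, $\epsilon=1$, Chen and Hong \cite{CH2026} showed that the analogue of Calder\'on's theorem fails whenever $\theta\ne0$. We leave one question open. If $\nabla g$ is not locally integrable, then the right side of \eqref{eq:weyl} has no meaning, and for $T\neq0$ we prove only that the upper limit is infinite.

\medskip

We now describe the method. The converse statements in \cite{FSZ2024,PWZ2026} are proved by mollifying the symbol. This averages unitary conjugates of $T$, which preserves a bound in norm but destroys a bound on the rank. It is therefore not available under condition (i) of Corollary \ref{cor:main}. We use instead an inequality that involves only one singular value.

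Fix $\chi\in C_c^\infty(\RR^d)$ with $\chi(k)=1$ for $|k|\le1$ and $\chi(k)=0$ for $|k|\ge2$, and let $x_{\le R}=\chi(\partial/R)x$ be the corresponding frequency truncation. Call $g$ \emph{nondegenerate} if its $d$ partial derivatives are linearly independent over $\CC$.

\begin{theorem}\label{thm:one}
Let $g$ be nondegenerate and of order $\epsilon$, with $\nabla g$ locally integrable. Suppose that $x\in\calS'(\RR^d_\theta)$ and that $T=[g(\calD),x]$ is compact. Then, for all $N,R>0$ and $1\le j\le d$,
\[
\sup_{0<t\le NR^{-d}}t^{1/p}\mu(t,\partial_jx_{\le R})\le C_g\,N^{1/p}\mu(N,T).
\]
\end{theorem}

To prove it, we compress $T$ to a set of frequencies on which $g$ is almost affine. The compression is close to a Toeplitz operator, and $\partial x$ can be recovered from the sum of its first $K$ singular values, where $K$ is a large multiple of $N$. Those with index at least $N$ are bounded by $\mu(N,T)$. The first $N$ are bounded by the very quantity that we are estimating, with the small factor $(N/K)^{1/p'}$, and can be absorbed. Recovering a symbol by averaging over frequencies goes back to Janson and Peetre \cite{JP1988}. An absorption argument also appears in \cite{H2026}, where the absorbed quantity is the full Sobolev norm and has to be assumed finite. Ours is a truncated weak norm, which is finite after a frequency cutoff that changes $T$ arbitrarily little in operator norm.

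Theorem \ref{thm:one} only gives $\partial x\in L_{p,\infty}$. This is enough to prove a semiclassical Weyl law for compressions of $T$, which yields the sharp lower bound in \eqref{eq:weyl}. For the upper bound, we extend Frank's inequality \cite{F2026} to $\RR^d_\theta$.

The paper is organized as follows. Section \ref{s:pre} contains the preliminaries. In Section \ref{s:def} we define the commutator and study its compressions. The upper bound is proved in Section \ref{s:up}, the semiclassical asymptotics in Section \ref{s:asym}, and Theorem \ref{thm:one} in Section \ref{s:low}. Section \ref{s:proof} contains the proof of Theorem \ref{thm:main}.

\section{Preliminaries}\label{s:pre}
This section collects the facts on singular values and quantum Euclidean spaces that are used later.

\medskip
\noindent\textbf{Notation:} The symbols $\lesssim$ and $\asymp$ hide constants that depend on $d$, $\chi$, the exponents involved, and any parameters shown as subscripts. The exponent conjugate to $p$ is $p'$. For $v,w\in\CC^d$ we write $v\cdot w=\sum_jv_jw_j$. The ordinary gradient is $\nabla=(\nabla_1,\dots,\nabla_d)$. For a measurable set $E$, let $P_E=\one_E(\calD)$.

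\subsection{Singular values}
We refer to \cite{FK1986,PX2003} for the following facts. Let $y$ be a measurable operator in a semifinite von Neumann algebra with trace $\tau$. Write $\mu(t,y)$ for its singular value function, and
\[
n(\lambda,y)=\tau\big(\one_{(\lambda,\infty)}(|y|)\big),\quad
\|y\|_{p,\infty}=\sup_{\lambda>0}\lambda\,n(\lambda,y)^{1/p},\quad
\|y\|_{(t)}=\int_0^t\mu(s,y)\,ds.
\]
For operators on $L_2(\RR^d)$ the trace is $\Tr$, and the $L_q$ spaces are the Schatten classes $\calL_q$. We have $n(\lambda+\lambda',y+z)\le n(\lambda,y)+n(\lambda',z)$, and
\begin{gather}
\|y\|_{(t)}=\min_{y=a+b}\big(\|a\|_1+t\|b\|_\infty\big)=\sup\{|\tau(yz)|:\|z\|_\infty\le1,\ \|z\|_1\le t\},\label{eq:K}\\
\|y\|_{p,\infty}\le\sup_{t>0}t^{-1/p'}\|y\|_{(t)}\le p'\|y\|_{p,\infty}.\label{eq:weak}
\end{gather}
If $q_0<p<q_1$, then $L_{p,\infty}$ is a real interpolation space between $L_{q_0}$ and $L_{q_1}$. For a compact operator $T$ and $W\in[0,\infty]$, we have $t\mu(t,T)^p\to W$ as $t\to\infty$ if and only if $\lambda^pn(\lambda,T)\to W$ as $\lambda\to0$.

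For a function $\gamma$ on $\RR^d$, let $\Psi_j^\gamma$ denote multiplication of integral kernels by
\[
\frac{(\gamma(\xi)-\gamma(\eta))(\xi_j-\eta_j)}{|\xi-\eta|^2}.
\]
The next result follows from the weak type $(1,1)$ estimate of Caspers, Sukochev and Zanin \cite[Theorem 1.2]{CSZ2018}, by interpolation with $\calL_2$ and duality.

\begin{theorem}\label{thm:csz}
If $\gamma:\RR^d\to\CC$ is Lipschitz and $1<q<\infty$, then $\Psi_j^\gamma$ extends to a bounded map on $\calL_q$, of norm $\lesssim\Lip(\gamma)$.
\end{theorem}

\subsection{Quantum Euclidean spaces}
We follow \cite{MSX2020,PWZ2026}. The algebra $\calM$ is generated by the unitaries $(U_\theta(k)f)(\xi)=e^{-\frac\ii2k\cdot\theta\xi}f(\xi-k)$. A Schwartz element $y=\int\widehat y(k)U_\theta(k)\,dk$, with $\widehat y\in\calS(\RR^d)$, has trace $\tau(y)=\widehat y(0)$ and integral kernel
\[
\widehat y(\xi-\eta)\,\ph(\xi,\eta),\qquad \ph(\xi,\eta)=e^{-\frac\ii2\xi\cdot\theta\eta}.
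\]
Schwartz elements are dense in $L_q=L_q(\RR^d_\theta)$ for $1\le q<\infty$, and weak$^*$ dense in $\calM$. A distribution $x\in\calS'(\RR^d_\theta)$ corresponds to $\widehat x\in\calS'(\RR^d)$ through $\langle x,y\rangle=\langle\widehat x,\widehat y(-\cdot)\rangle$. For $x\in L_1+\calM$ this pairing is $\tau(xy)$.

We define $m(\partial)x$ by $\widehat{m(\partial)x}=m\widehat x$; in particular $\widehat{\partial_jx}=k_j\widehat x$. The space $\dW^1_p(\RR^d_\theta)$ consists of those $x$ for which $\|x\|_{\dW^1_p}=\|\partial x\|_p=\sum_j\|\partial_jx\|_p$ is finite. We call $x$ \emph{annular} if the support of $\widehat x$ is a compact subset of $\RR^d\setminus\{0\}$.

The formula for the kernel gives $\|yf(\calD)\|_2=\|y\|_2\|f\|_2$. By complex interpolation, $\|yf(\calD)\|_q\le\|y\|_q\|f\|_q$ for $2\le q\le\infty$; see also \cite{LSZ2020}. Factoring $y$ by its polar decomposition and using H\"older's inequality, we obtain
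\begin{equation}\label{eq:kss}
\|f_1(\calD)yf_2(\calD)\|_q\le\|f_1\|_a\|y\|_q\|f_2\|_b,\qquad \frac1a+\frac1b=\frac1q,\quad 2\le a,b\le\infty.
\end{equation}
For unbounded $y$, the product is defined by continuity.

Let $\BA$ be the algebra of functions $m(k)=\int e^{\ii t\cdot k}d\nu(t)$, where $\nu$ is a finite complex measure, with the dilation invariant norm $\|m\|_\BA=\|\nu\|$. For $m\in\BA$ and $y\in L_1+\calM$,
\[
m(\partial)y=\int e^{\ii t\cdot\calD}ye^{-\ii t\cdot\calD}\,d\nu(t).
\]
The same formula defines $m(\partial)S$ for a bounded operator $S$; it multiplies the kernel of $S$ by $m(\xi-\eta)$. The map $m(\partial)$ has norm at most $\|m\|_\BA$ for each of the norms $\|\cdot\|_q$ and $\|\cdot\|_{(t)}$. For $0<\delta<1$, we put $x^\delta=x_{\le1/\delta}-x_{\le\delta}$. This element is annular.

\begin{lemma}\label{lem:app}
Let $1<q_0\le q_1<\infty$ and $X=L_{q_0}+L_{q_1}$. Let $y\in X$, or let $y$ be a compact operator.
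\begin{description}
\item[(i)] $y^\delta\to y$ as $\delta\to0$, in $X$ or in operator norm, respectively.
\item[(ii)] If $b\in\RR^d\setminus\{0\}$ and $m_\delta(k)=\chi((b\cdot k)b/\delta)$, then $m_\delta(\partial)y\to0$ in the same sense. In particular, if $y\in X$ and $\widehat y$ is supported in a hyperplane through $0$, then $y=0$.
\item[(iii)] If $x\in\calS'(\RR^d_\theta)$ and $\partial x\in X^d$, then there are Schwartz elements $y_l$ with $\partial y_l\to\partial x$ in $X^d$. If $x$ is annular, we can also arrange that $y_l\to x$ in $X$.
\end{description}
\end{lemma}

\begin{proof}
Let $(m_\delta)$ be any family that is bounded in $\BA$ and tends to zero almost everywhere. For Schwartz $y$, the elements $m_\delta(\partial)y$ are bounded in $L_1$, and $\|m_\delta(\partial)y\|_\infty\le\|m_\delta\widehat y\|_1\to0$. For $y\in\calL_2$, dominated convergence gives $\|m_\delta(\partial)y\|_2\to0$. By density, this proves (i) and (ii).

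Let $x$ be annular, and let $\varphi\in C_c^\infty(\RR^d\setminus\{0\})$ equal one near the support of $\widehat x$. Then
\begin{equation}\label{eq:div}
x=\sum_j\varphi_j(\partial)\partial_jx,\qquad\varphi_j(k)=k_j|k|^{-2}\varphi(k).
\end{equation}
Hence $x\in X$. If $z_l$ are Schwartz elements tending to $x$ in $X$, we take $y_l=\varphi(\partial)z_l$. For general $x$, apply this to $x^\delta$ and use (i).
\end{proof}

\section{Commutators with tempered distributions}\label{s:def}
In this section, we define the commutator, determine when it vanishes, and identify its compressions to sets on which $g$ is Lipschitz.

\subsection{The definition of the commutator}
\begin{definition}
For $g\in L_{1,\loc}(\RR^d)$ and $x\in\calS'(\RR^d_\theta)$, let $T=[g(\calD),x]$ be the distribution $(g(\xi)-g(\eta))\widehat x(\xi-\eta)\ph(\xi,\eta)$ on $\RR^{2d}$. That is, for $\Theta\in C_c^\infty(\RR^{2d})$,
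\[
\langle T,\Theta\rangle=\langle\widehat x,F\rangle,\qquad F(k)=\int\big(g(\eta+k)-g(\eta)\big)(\ph\Theta)(\eta+k,\eta)\,d\eta.
\]
We say that $T$ is bounded, compact, and so on, if it is the kernel of such an operator.
\end{definition}

A change of variable in the first term shows that $F\in C_c^\infty(\RR^d)$. For $g=|\xi|^\epsilon$, this is the commutator of \cite[Section 3.2]{PWZ2026}, tested on compactly supported functions. The fundamental theorem of calculus gives $F=\sum_jk_jF_j$, and so
\begin{equation}\label{eq:grad}
\langle T,\Theta\rangle=\sum_j\langle\widehat{\partial_jx},F_j\rangle,\qquad
F_j(k)=\int_0^1\big\langle\nabla_jg,(\ph\Theta)(\cdot+(1-r)k,\cdot-rk)\big\rangle\,dr.
\end{equation}
Thus $T$ depends continuously on $\partial x$ in the sense of distributions.

For the rest of this section, $g$ is of order $\epsilon$. For $\phi,\psi\in C_c^\infty(\RR^d)$, define $m_{\phi,\psi}\in C_c^\infty(\RR^d)$ by
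\[
m_{\phi,\psi}(k)=\int\big(g(\eta+k)-g(\eta)\big)\psi(\eta+k)\phi(\eta)\,d\eta.
\]
If $T$ is bounded and $y$ is a Schwartz element, then
\begin{equation}\label{eq:trace}
\langle m_{\phi,\psi}(\partial)x,y\rangle=\Tr\big(T\phi(\calD)y\psi(\calD)\big).
\end{equation}
Indeed, $\phi(\calD)y\psi(\calD)$ has a smooth compactly supported kernel. The trace equals $\langle T,\Theta\rangle$, where $\Theta$ is the transpose of this kernel, and then $F(k)=m_{\phi,\psi}(k)\widehat y(-k)$.

Suppose that $\psi=1$ near the support of $\phi$. Then $m_{\phi,\psi}(0)=0$ and $\nabla m_{\phi,\psi}(0)=\langle\nabla g,\phi\rangle$. Put $\phi_L=\phi(\cdot/L)$ and $\psi_L=\psi(\cdot/L)$. By \eqref{eq:hom},
\begin{equation}\label{eq:mscale}
m_{\phi_L,\psi_L}(k)=L^{1+d/p'}m_{\phi,\psi}(k/L).
\end{equation}
Since $Lm_{\phi,\psi}(k/L)\to k\cdot\langle\nabla g,\phi\rangle$ locally uniformly with all derivatives, we obtain, for $\widehat y\in C_c^\infty(\RR^d)$,
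\begin{equation}\label{eq:lim}
\langle\nabla g,\phi\rangle\cdot\langle\partial x,y\rangle=\lim_{L\to\infty}L^{-d/p'}\Tr\big(T\phi_L(\calD)y\psi_L(\calD)\big).
\end{equation}

Let $\calR_g=\{\langle\nabla g,\phi\rangle:\phi\in C_c^\infty(\RR^d)\}$. This is a subspace of $\CC^d$, and it equals $\CC^d$ exactly when $g$ is nondegenerate. If $\nabla g$ is locally integrable, $\calR_g$ is the smallest subspace containing almost all of its values.

\begin{lemma}\label{lem:deg}
\begin{description}
\item[(i)] $T=0$ if and only if $w\cdot\partial x=0$ for all $w\in\calR_g$.
\item[(ii)] Let $g$ be degenerate. If $T$ is compact, then $T=0$. If $v\in\CC^d$ and $v\cdot\nabla g\in L_{p,\infty}(\RR^d)$, then $v\cdot\nabla g=0$.
\item[(iii)] Let $a\cdot\partial x=0$ for some $a\in\CC^d\setminus\{0\}$. If $T$ is compact, then $T=0$. If $x\in\dW^1_p$, then $\partial x=0$.
\end{description}
\end{lemma}

\begin{proof}
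(i) One direction follows from \eqref{eq:lim}. The other follows from \eqref{eq:grad}, because $(F_1(k),\dots,F_d(k))\in\calR_g$ for every $k$.

(ii) By \eqref{eq:hom}, $g$ is tempered. Suppose that $a\cdot\nabla g=0$ with $a\neq0$, and let $b\ne0$ be the real or the imaginary part of $a$. The ordinary Fourier transform of $g$ is supported in $b^\perp$. The second assertion therefore follows from Lemma \ref{lem:app}(ii) with $\theta=0$.

Tempered distributions have finite order, so $(b\cdot\nabla)^lg=0$ for some $l$. Thus $g(\cdot-rb)$ is a polynomial in $r\in\RR$. The unitaries $(V_rf)(\xi)=e^{\frac\ii2rb\cdot\theta\xi}f(\xi-rb)$ satisfy $V_rTV_r^*=[g(\calD-rb),x]$, as one checks on kernels. Hence the matrix elements of $V_rTV_r^*$ between test functions are polynomials in $r$. If $T$ is compact, they tend to zero as $r\to\infty$, because $V_r^*\to0$ weakly. So they vanish identically.

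(iii) Here $\widehat x$ is supported in a hyperplane $b^\perp$. With $m_\delta$ as in Lemma \ref{lem:app}(ii), we have $m_\delta(\partial)T=T$ and $m_\delta(\partial)\partial x=\partial x$. Let $\delta\to0$.
\end{proof}

\begin{lemma}\label{lem:apr}
Let $g$ be nondegenerate and $\rho\in C_c^\infty(\RR^d)$. If $T$ is bounded, then $\rho(\partial)\partial_jx\in\calM$ and $\|\rho(\partial)\partial_jx\|_\infty\lesssim_{g,\rho}\|T\|_\infty$. In particular, $x^\delta\in\calM$.
\end{lemma}

\begin{proof}
By \eqref{eq:trace}, \eqref{eq:kss} and the duality $L_1^*=\calM$, we have $m_{\phi,\psi}(\partial)x\in\calM$, with norm at most $\|\phi\|_2\|\psi\|_2\|T\|_\infty$. Choose $\phi_1,\dots,\phi_d$ such that $\langle\nabla g,\phi_i\rangle$ is the $i$-th unit vector, and choose $\psi$ equal to one near their supports. Then $m_i=m_{\phi_i,\psi}$ can be written as $m_i(k)=\sum_jm_{ij}(k)k_j$, with $m_{ij}$ smooth and $m_{ij}(0)=\delta_{ij}$.

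For large $L$, the matrix $(m_{ij}(k/L))$ is invertible near the support of $\rho$. Hence $k_j\rho(k)=\sum_i\rho_{ji}(k)m_i(k/L)$ with $\rho_{ji}\in C_c^\infty(\RR^d)\subset\BA$. The estimate now follows from \eqref{eq:mscale}. The last assertion follows from \eqref{eq:div}.
\end{proof}

\subsection{Compressions}
Let $E$ be a bounded measurable set and $\gamma$ a Lipschitz function. For $u=(u_1,\dots,u_d)$, put
\[
\calC_{\gamma,E}(u)=\sum_j\Psi_j^\gamma(P_Eu_jP_E).
\]
By Theorem \ref{thm:csz}, \eqref{eq:kss} and interpolation, for $1<q<\infty$,
\begin{equation}\label{eq:C}
\|\calC_{\gamma,E}(u)\|_q\lesssim\Lip(\gamma)|E|^{1/q}\|u\|_q,\qquad
\|\calC_{\gamma,E}(u)\|_{p,\infty}\lesssim\Lip(\gamma)|E|^{1/p}\|u\|_{p,\infty}.
\end{equation}
For $x\in\calM$, the expression $P_E[\gamma(\calD),x]P_E$ denotes the bounded operator $[(\gamma\one_E)(\calD),P_ExP_E]$.

\begin{lemma}\label{lem:comp}
Let $X$ be as in Lemma \ref{lem:app}.
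\begin{description}
\item[(i)] If $x\in\calM$ is annular and $\partial x\in X^d$, then $P_E[\gamma(\calD),x]P_E=\calC_{\gamma,E}(\partial x)$.
\item[(ii)] If $g=\gamma$ a.e.\ on $E$, $x\in\calM$ and $T$ is bounded, then $P_ETP_E=P_E[\gamma(\calD),x]P_E$.
\item[(iii)] If $g=\gamma$ a.e.\ on $E$, $g$ is nondegenerate, $T$ is compact and $\partial x\in X^d$, then $P_ETP_E=\calC_{\gamma,E}(\partial x)$.
\end{description}
\end{lemma}

\begin{proof}
(i) For Schwartz $x$, both sides have the same kernel. The general case follows from Lemma \ref{lem:app}(iii), \eqref{eq:kss} and \eqref{eq:C}.

(ii) For $\phi,\psi\in C_c^\infty(\RR^d)$, the inner product of $L_2(\RR^d)$ satisfies
\[
(T\phi,\psi)=(x\phi,\overline g\psi)-(x(g\phi),\psi).
\]
Indeed, this is clear for Schwartz $x$, and both sides are weak$^*$ continuous in $x$ because $g\in L_{2,\loc}$. By dominated convergence, the identity extends to bounded $\phi,\psi$ with compact support. If these vanish outside $E$, we may replace $g$ by $\gamma$ on the right.

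(iii) By Lemma \ref{lem:apr}, parts (i) and (ii) apply to $x^\delta$, whose commutator with $g(\calD)$ is $T^\delta$. Let $\delta\to0$, using Lemma \ref{lem:app}(i) and \eqref{eq:C}.
\end{proof}

Such sets $E$ are supplied by the approximation of Sobolev functions by $C^1$ functions \cite[Section 6.6.3]{EG1992}. If $\nabla g$ is locally integrable, there are compact sets $E_l\subset B(0,l)$ and functions $\gamma_l\in C_c^1(\RR^d)$ such that
\begin{equation}\label{eq:lusin}
|B(0,l)\setminus E_l|<2^{-l},\qquad g=\gamma_l\ \text{ and }\ \nabla g=\nabla\gamma_l\ \text{ a.e.\ on }E_l.
\end{equation}

\section{The estimate for the upper bound}\label{s:up}
The goal of this section is the following proposition, in which $g$ need not be homogeneous.

\begin{proposition}\label{prop:up}
Let $p_d<p<\infty$ and $g\in L_{1,\loc}(\RR^d)$. If $\nabla g\in L_{p,\infty}(\RR^d)$ and $x\in\dW^1_p(\RR^d_\theta)$, then
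\[
\|[g(\calD),x]\|_{p,\infty}\lesssim\|\nabla g\|_{p,\infty}\|x\|_{\dW^1_p}.
\]
\end{proposition}

For $\theta=0$ this is Frank's theorem \cite{F2026}. Our proof uses his key ingredient, a refined Haj\l asz inequality, together with Cwikel's splitting into level sets \cite{Cw1977}. We include a proof of the version that we need.

\begin{lemma}\label{lem:haj}
Let $r\ge1$, $0<\beta<\min\{1,r/d\}$ and $w=(M(|\nabla g|^r))^{1/r}$, where $M$ is the centered Hardy--Littlewood maximal operator. If $\xi,\eta$ are Lebesgue points of $g$, then
\[
|g(\xi)-g(\eta)|\lesssim|\xi-\eta|\big(w(\xi)^{1-\beta}w(\eta)^\beta+w(\eta)\big).
\]
\end{lemma}

\begin{proof}
Let $\rho=|\xi-\eta|$, $B_i=B(\xi,2^{1-i}\rho)$ and $B'=B(\eta,3\rho)$. Write $g_B$ for the mean of $g$ on $B$. Since $B_i\subset B'$ for $i\ge0$, Poincar\'e's inequality gives
\[
|g_{B_{i+1}}-g_{B_i}|\lesssim2^{-i}\rho\min\{w(\xi),2^{id/r}w(\eta)\}\le2^{-i(1-\beta d/r)}\rho\,w(\xi)^{1-\beta}w(\eta)^\beta.
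\]
Summing over $i$ bounds $|g(\xi)-g_{B_0}|$. Poincar\'e's inequality on $B'$ and on the balls $B(\eta,3\cdot2^{-i}\rho)$ gives $|g_{B_0}-g_{B'}|+|g_{B'}-g(\eta)|\lesssim\rho\,w(\eta)$.
\end{proof}

\begin{lemma}\label{lem:bip}
Let $A,B$ be measurable sets. Suppose that $|g(\xi)-g(\eta)|\le L|\xi-\eta|$ for $\xi\in A\cup B$ and $\eta\in B$. Then $S\mapsto\Psi_j^g(P_ASP_B)$ has norm $\lesssim L$ on $\calL_q$, for $1<q<\infty$.
\end{lemma}

\begin{proof}
We may assume that $B\ne\varnothing$. Extend $g|_B$ to a $2L$-Lipschitz function $\gamma$, and let $\Delta=\operatorname{dist}(\cdot,B)$. On $A$ we have $|g-\gamma|\le3L\Delta$, so $g-\gamma=f\Delta$ there, with $|f|\le3L$. Since $\Delta=0$ on $B$,
\[
\Psi_j^g(P_ASP_B)=\Psi_j^\gamma(P_ASP_B)+f(\calD)\Psi_j^\Delta(P_ASP_B).
\]
Apply Theorem \ref{thm:csz} to both terms.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:up}]
By Lemma \ref{lem:app}(iii) and \eqref{eq:grad}, we may assume that $x$ is a Schwartz element. Put $u_j=\partial_jx$, and normalize $\|\nabla g\|_{p,\infty}=1$. The condition $p>p_d$ gives $(1-\frac p2)_+<\min\{1,\frac pd\}$. So we can choose $1<q_0<p<q_1<\infty$, $1<r<p$ and $0<\beta<\min\{1,r/d\}$ such that
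\[
\alpha:=\beta-p\Big(\frac1{q_0}-\frac12\Big)_+>0.
\]
For $l\in\ZZ$, let $G_l$ be the set of Lebesgue points of $g$ at which $2^{l-1}<w\le2^l$. Since $M$ is bounded on $L_{p/r,\infty}$, these sets partition $\RR^d$ up to a null set, and $|G_l|\lesssim2^{-lp}$.

Fix an integer $\nu\ge0$. The restriction $T_{l,\nu}$ of the kernel $T$ to $G_l\times G_{l-\nu}$ is
\[
T_{l,\nu}=\sum_j\Gamma_{l,j}(u_j),\qquad \Gamma_{l,j}(y)=\Psi_j^g(P_{G_l}yP_{G_{l-\nu}}).
\]
By Lemma \ref{lem:haj}, the hypothesis of Lemma \ref{lem:bip} holds for these two sets with $L\lesssim2^{l-\beta\nu}$. By \eqref{eq:kss} with $a=\max\{q,2\}$,
\[
\|P_{G_l}yP_{G_{l-\nu}}\|_q\lesssim2^{-lp/q}\,2^{\nu p(1/q-1/2)_+}\|y\|_q.
\]
Consequently, $\|\Gamma_{l,j}(y)\|_q\lesssim2^{-\alpha\nu}2^{l(1-p/q)}\|y\|_q$ for $q\in\{q_0,q_1\}$.

Let $\lambda>0$, and split $u_j$ spectrally at the height $2^{-l}\lambda$. By Chebyshev's inequality,
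\begin{align*}
n(2^{-\alpha\nu}\lambda,T_{l,\nu})\lesssim{}&\sum_j\lambda^{-q_0}2^{l(q_0-p)}\tau\big(|u_j|^{q_0}\one_{(2^{-l}\lambda,\infty)}(|u_j|)\big)\\
&+\sum_j\lambda^{-q_1}2^{l(q_1-p)}\tau\big(|u_j|^{q_1}\one_{[0,2^{-l}\lambda]}(|u_j|)\big).
\end{align*}
For $s>0$, we have $\sum_{2^l>\lambda/s}2^{l(q_0-p)}\lesssim(\lambda/s)^{q_0-p}$ and $\sum_{2^l\le\lambda/s}2^{l(q_1-p)}\lesssim(\lambda/s)^{q_1-p}$. So the sum of the right side over $l$ is $\lesssim\lambda^{-p}\|\partial x\|_p^p$.

The operator $T^{(\nu)}=\sum_lT_{l,\nu}$ is an orthogonal sum, and its counting function is the sum of those of its terms. Hence
\[
\|T^{(\nu)}\|_{p,\infty}\lesssim2^{-\alpha\nu}\|\partial x\|_p.
\]
Interchanging $\xi$ and $\eta$ gives the same estimate, with $|\nu|$, for $\nu<0$. By \eqref{eq:weak}, the series $\sum_\nu T^{(\nu)}$ converges in $\calL_{p,\infty}$ and satisfies the required bound. Since the kernel $T$ is locally integrable, dominated convergence shows that the sum has kernel $T$.
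\end{proof}

\section{Asymptotics of singular values}\label{s:asym}
In this section, we prove two semiclassical Weyl laws. For $h>0$ and a function $\gamma$, write $\gamma_h(\xi)=h^{-1}\gamma(h\xi)$.

Let $a$ be a measurable operator affiliated with $\calM\overline\otimes L_\infty(\RR^d)$, such that $n(\lambda,a)<\infty$ for all $\lambda>0$. We say that a family $(S_h)$ of compact operators \emph{has symbol $a$} if
\[
n(\lambda,a)\le\liminf_{h\to0}h^dn(\lambda,S_h)\le\limsup_{h\to0}h^dn(\lambda,S_h)\le n(\lambda',a),\qquad 0<\lambda'<\lambda.
\]

\begin{proposition}\label{prop:semi}
\begin{description}
\item[(i)] Under the hypotheses of Proposition \ref{prop:up}, the family $[g_h(\calD),x]$ has symbol $\nabla g\cdot\partial x$.
\item[(ii)] Let $\gamma\in C_c^1(\RR^d)$, let $E$ be bounded and measurable, and let $\partial x\in X^d$, with $X$ as in Lemma \ref{lem:app}. Then $\calC_{\gamma_h,E/h}(\partial x)$ has symbol $\one_E\nabla\gamma\cdot\partial x$.
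\end{description}
\end{proposition}

We begin with the smooth case, which is proved by the classical method of moments.

\begin{lemma}\label{lem:mom}
If $\gamma\in C_c^1(\RR^d)$, $E\subset\RR^d$ is measurable and $x$ is a Schwartz element, then $S_h=P_{E/h}[\gamma_h(\calD),x]P_{E/h}$ has symbol $a=\one_E\nabla\gamma\cdot\partial x$.
\end{lemma}

\begin{proof}
Consider the $*$-algebra spanned by the tensors $y\otimes f$, with $y$ Schwartz and $f\in L_2\cap L_\infty(\RR^d)$. Define $\Op_h(y\otimes f)=yf(h\calD)$, and extend linearly. Computing with kernels, we find
\[
h^d\Tr\big(\Op_h(b)^*\Op_h(c)\big)=\int\tau\big(b(\xi)^*c(\xi)\big)\,d\xi.
\]
For families that are bounded both in operator norm and in the norm $h^{d/2}\|\cdot\|_2$, write $A_h\approx B_h$ if $h^{d/2}\|A_h-B_h\|_2\to0$. This relation respects products and adjoints. Since
\[
h^d\|[f(h\calD),y]\|_2^2=\int|\widehat y(k)|^2\|f(\cdot+hk)-f\|_2^2\,dk\to0,
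\]
we have $\Op_h(b)\Op_h(c)\approx\Op_h(bc)$ and $\Op_h(b)^*\approx\Op_h(b^*)$.

Schur's test gives $\|S_h\|_\infty\le\Lip(\gamma)\int|k||\widehat x(k)|\,dk$. Moreover, $h^d\|S_h-\Op_h(a)\|_2^2$ equals
\[
\int|\widehat x(k)|^2\int_E\Big|\one_E(\xi+hk)\frac{\gamma(\xi+hk)-\gamma(\xi)}h-k\cdot\nabla\gamma(\xi)\Big|^2d\xi\,dk.
\]
The inner integral is at most $4|k|^2\|\nabla\gamma\|_2^2$, and it tends to zero by the continuity of translations in $L_2$. Thus $S_h\approx\Op_h(a)$. It follows that
\[
h^d\Tr(|S_h|^{2l})\to\int\tau(|a(\xi)|^{2l})\,d\xi,\qquad l=1,2,\dots.
\]
Let $F$ be continuous and vanish near zero. Approximating $F(s)/s^2$ uniformly by polynomials in $s^2$, we get $h^d\Tr F(|S_h|)\to\int\tau(F(|a(\xi)|))\,d\xi$. Finally, approximate $\one_{(\lambda,\infty)}$ from below and from above by such functions.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:semi}]
We use a standard perturbation principle. Suppose that $(S_h^l)_h$ has symbol $a_l$ and that, for every $\sigma>0$,
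\begin{equation}\label{eq:pert}
\limsup_{h\to0}h^dn(\sigma,S_h-S_h^l)+n(\sigma,a-a_l)\to0\qquad(l\to\infty).
\end{equation}
Then $(S_h)$ has symbol $a$. Indeed, the subadditivity of $n$ shows that the lower limit of $h^dn(\lambda,S_h)$ is at least $n(\lambda+2\sigma,a)$, and that its upper limit is at most $n(\lambda-3\sigma,a)$, for all small $\sigma$. It remains to use the right continuity of $n(\cdot,a)$.

(ii) Take $y_l$ from Lemma \ref{lem:app}(iii). Since $\Lip(\gamma_h)=\Lip(\gamma)$ and $|E/h|=h^{-d}|E|$, condition \eqref{eq:pert} follows from \eqref{eq:C} and Chebyshev's inequality. Now apply Lemma \ref{lem:mom}.

(i) We have $\|\nabla g_h\|_{q,\infty}=h^{-d/q}\|\nabla g\|_{q,\infty}$. So Proposition \ref{prop:up} and the spectral theorem give, for $p_d<q<\infty$,
\begin{equation}\label{eq:unif}
h^dn(\sigma,[g_h(\calD),x])+n(\sigma,\nabla g\cdot\partial x)\lesssim\sigma^{-q}\|\nabla g\|_{q,\infty}^q\|\partial x\|_q^q.
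\end{equation}
Using this with $q=p$, and Lemma \ref{lem:app}(iii), we may assume that $x$ is a Schwartz element.

Fix $p_d<q_0<p<q_1<\infty$, so that $\nabla g\in L_{q_0}+L_{q_1}$. The Helmholtz projection onto gradients is bounded on both spaces. Hence $g=g^{(0)}+g^{(1)}$ with $\nabla g^{(i)}\in L_{q_i}$. Each $\nabla g^{(i)}$ is a limit in $L_{q_i}$ of gradients of test functions. By \eqref{eq:unif} with $q=q_0$ and $q=q_1$, we may therefore assume that $g\in C_c^\infty(\RR^d)$. This case is Lemma \ref{lem:mom} with $E=\RR^d$.
\end{proof}

\section{The lower bound from one singular value}\label{s:low}
This section contains the proof of Theorem \ref{thm:one}. For an annular element $x\in\calM$ and $K>0$, define
\[
A_K(x)=\sup\big\{t^{-1/p'}\|\partial_jx_{\le R}\|_{(t)}:\ 1\le j\le d,\ t,R>0,\ tR^d\le K\big\}.
\]
This quantity is finite. Indeed, $x_{\le R}=0$ for small $R$, so only bounded values of $t$ contribute, and $t^{-1/p'}\|\partial_jx_{\le R}\|_{(t)}\lesssim t^{1/p}\|\partial_jx\|_\infty$.

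We first show that $A_K(x)$ controls the first $K$ singular values of the compressions.

\begin{lemma}\label{lem:top}
Let $x\in\calM$ be annular, let $\gamma$ be Lipschitz, and let $E$ be a measurable subset of a ball of radius $r$. Then
\[
\|P_E[\gamma(\calD),x]P_E\|_{(t)}\lesssim\Lip(\gamma)\,r^{d/p}\,t^{1/p'}A_K(x),\qquad0<t\le K.
\]
\end{lemma}

\begin{proof}
Let $A=A_K(x)$, and assume that $\Lip(\gamma)\le1$.

\emph{Step 1: a decomposition of $x$.} For $R\in2^\ZZ$, put $x_R=x_{\le R}-x_{\le R/2}$ and $t_R=KR^{-d}$. Only finitely many $x_R$ are nonzero, and $\|\partial_jx_R\|_{(t_R)}\le2At_R^{1/p'}$. Fix $\varphi\in C_c^\infty(\{\frac14<|k|<4\})$ equal to one near $\{\frac12\le|k|\le2\}$. By \eqref{eq:div} with $\varphi(\cdot/R)$,
\[
\|x_R\|_{(t_R)}\lesssim R^{-1}At_R^{1/p'}.
\]
Split $x_R$ according to \eqref{eq:K}, and apply $\varphi(\partial/R)$ to both parts. We obtain $x_R=a_R+b_R$, where $a_R,b_R\in\calM$ have Fourier support in $\{R/4<|k|<4R\}$, $a_R\in L_1$, and
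\begin{equation}\label{eq:ab}
\|\partial_ja_R\|_1\lesssim A(KR^{-d})^{1/p'},\qquad
R\|b_R\|_\infty+\|\partial_jb_R\|_\infty\lesssim A(KR^{-d})^{-1/p}.
\end{equation}
We take $a_R=b_R=0$ when $x_R=0$. Put $x'=\sum_Ra_R$, so that $x=x'+\sum_Rb_R$.

\emph{Step 2: the part $x'$.} Given any $s>0$, let $R_0\in2^\ZZ$ be maximal with $sR_0^d\le K$. Then
\[
x'=x_{\le R_0}-\sum_{R\le R_0}b_R+\sum_{R>R_0}a_R.
\]
Since $KR_0^{-d}\asymp s$, the definition of $A$ and \eqref{eq:ab} give
\[
\|\partial_jx'\|_{(s)}\lesssim As^{1/p'}+sA\sum_{R\le R_0}(KR^{-d})^{-1/p}+A\sum_{R>R_0}(KR^{-d})^{1/p'}\lesssim As^{1/p'}.
\]
Thus $\|\partial x'\|_{p,\infty}\lesssim A$. By Lemma \ref{lem:comp}(i), \eqref{eq:C} and \eqref{eq:weak},
\[
\|P_E[\gamma(\calD),x']P_E\|_{(t)}\lesssim r^{d/p}t^{1/p'}A.
\]

\emph{Step 3: the parts $b_R$.} We claim that
\begin{equation}\label{eq:cube}
\|P_E[\gamma(\calD),b_R]P_E\|_\infty\lesssim R\|b_R\|_\infty.
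\end{equation}
Partition $\RR^d$ into a grid of cubes $Q$ of side $R$, with centers $c_Q$. Replacing $\gamma$ by $\sum_Q\gamma(c_Q)\one_Q$ changes it by $O(R)$ uniformly, so it suffices to treat this step function. The commutator is then the compression to $E$ of
\[
\sum_{\nu\in\ZZ^d}\ \sum_Q\big(\gamma(c_Q+R\nu)-\gamma(c_Q)\big)P_{Q+R\nu}\,b_R\,P_Q.
\]
By the Fourier support of $b_R$, only $|\nu|\le4+\sqrt d$ contribute. For each $\nu$, the inner sum is an orthogonal sum of norm at most $R|\nu|\|b_R\|_\infty$. This proves \eqref{eq:cube}.

The Fourier support also shows that $P_Eb_RP_E=0$ for $R>8r$. By \eqref{eq:ab} and \eqref{eq:cube},
\[
\sum_R\|P_E[\gamma(\calD),b_R]P_E\|_{(t)}\lesssim tA\sum_{R\le8r}(KR^{-d})^{-1/p}\lesssim r^{d/p}\,tK^{-1/p}A.
\]
Since $t\le K$, we have $tK^{-1/p}\le t^{1/p'}$, and the lemma follows.
\end{proof}

The next lemma recovers the low frequencies of an element from its Toeplitz operator.

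\begin{lemma}\label{lem:toe}
There are $c>0$ and $\sigma_0\in(0,\frac12)$, depending only on $d$ and $\chi$, with the following property. Let $B$ be a ball of radius $r$, and let $E\subset B$ satisfy $|B\setminus E|\le\sigma_0|B|$. Then, for $u\in\calM$, $R\le cr$ and $t>0$,
\[
\|u_{\le R}\|_{(t)}\lesssim|E|^{-1}\|P_EuP_E\|_{(t|E|)}.
\]
\end{lemma}

\begin{proof}
Let $f_E=|E|^{-1/2}\one_E$ and $\omega_E(k)=\int f_E(\xi+k)f_E(\xi)\,d\xi$. By Plancherel's theorem, $\omega_E$ is the Fourier transform of a probability measure $\nu_E$. For $z\in L_1\cap\calM$,
\[
\tau\big((\omega_E(\partial)u)z\big)=|E|^{-1}\Tr(P_EuP_E\cdot P_EzP_E).
\]
For Schwartz $u,z$ this is a computation with kernels, and it extends by \eqref{eq:kss} and density. If $\|z\|_\infty\le1$ and $\|z\|_1\le t$, then $\|P_EzP_E\|_\infty\le1$ and $\|P_EzP_E\|_1\le t|E|$. So \eqref{eq:K} gives
\begin{equation}\label{eq:avg}
\|\omega_E(\partial)u\|_{(t)}\le|E|^{-1}\|P_EuP_E\|_{(t|E|)}.
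\end{equation}

Put $\chi_R=\chi(\cdot/4R)$. By Plancherel's theorem and the Cauchy--Schwarz inequality,
\[
\|\omega_E-\omega_B\|_\BA\le2\|f_E-f_B\|_2\le2\sqrt{2\sigma_0}.
\]
Also,
\[
\|\chi_R(1-\omega_B)\|_\BA\le\int\big\|\chi_R(k)(1-e^{\ii s\cdot k})\big\|_\BA\,d\nu_B(s).
\]
The right side depends only on $R/r$. It tends to zero with $R/r$, by the continuity of translations in $L_1$ and dominated convergence. So we can choose $c$ and $\sigma_0$ such that $m=\chi_R(1-\omega_E)$ satisfies $\|m\|_\BA\le\frac12$. Since $\chi_R=1$ on the support of $\chi(\cdot/R)$,
\[
u_{\le R}=(\omega_E(\partial)u)_{\le R}+m(\partial)u_{\le R}.
\]
Hence $\|u_{\le R}\|_{(t)}\le2\|\chi\|_\BA\|\omega_E(\partial)u\|_{(t)}$, and \eqref{eq:avg} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
\emph{Step 1: sets on which $g$ is almost affine.} Almost every point of $\RR^d$ is a density point of one of the sets $E_l$ in \eqref{eq:lusin}, at which $\nabla g=\nabla\gamma_l$. Since $g$ is nondegenerate, we can fix $d$ such points $\xi_1,\dots,\xi_d$ for which the vectors $v_i=\nabla g(\xi_i)$ form a basis of $\CC^d$.

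Let $0<\sigma\le\sigma_0$. Since the $\gamma_l$ are of class $C^1$, there are $\rho=\rho(\sigma)>0$, sets $F_i\subset B(\xi_i,\rho)$ and $\sigma$-Lipschitz functions $\kappa_i$ on $\RR^d$ such that
\[
|F_i|\ge(1-\sigma)|B(\xi_i,\rho)|,\qquad g(\xi)=v_i\cdot\xi+\kappa_i(\xi)\quad\text{a.e.\ on }F_i.
\]
Here $\kappa_i$ is $\gamma_l(\xi)-v_i\cdot\xi$ composed with the nearest point projection onto the closed ball. The vectors $v_i$ do not depend on $\sigma$.

\emph{Step 2: annular symbols.} Suppose that $x\in\calM$ is annular. Let $K\ge N$ and $A=A_K(x)$. Fix $i$, and fix $t,R>0$ with $tR^d\le K$. Put
\[
r=c^{-1}(K/t)^{1/d},\qquad\Lambda=r/\rho,\qquad E=\Lambda F_i.
\]
Then $R\le cr$, the set $E$ satisfies the hypothesis of Lemma \ref{lem:toe}, $|E|\asymp r^d$, and $t|E|\asymp K$.

By \eqref{eq:hom}, we have $\Lambda^{d/p}g(\xi)=v_i\cdot\xi+\gamma(\xi)$ a.e.\ on $E$. Here $\gamma$ differs from $\Lambda\kappa_i(\cdot/\Lambda)$ by a constant, and so is $\sigma$-Lipschitz. Lemma \ref{lem:comp}(ii) gives
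\begin{equation}\label{eq:split}
\Lambda^{d/p}P_ETP_E=P_E(v_i\cdot\partial x)P_E+P_E[\gamma(\calD),x]P_E.
\end{equation}
We apply Lemma \ref{lem:top} twice: to $v_i\cdot\xi+\gamma$ at the index $N$, and to $\gamma$ at the index $K$. This yields
\[
\Lambda^{d/p}\|P_ETP_E\|_{(N)}\lesssim(|v_i|+1)r^{d/p}N^{1/p'}A,\qquad
\|P_E[\gamma(\calD),x]P_E\|_{(K)}\lesssim\sigma r^{d/p}K^{1/p'}A.
\]
The singular value $\mu(N,T)$ enters through the inequality
\[
\|P_ETP_E\|_{(K)}\le\|P_ETP_E\|_{(N)}+K\mu(N,T).
\]
Combining these estimates with \eqref{eq:split}, we find
\[
\|P_E(v_i\cdot\partial x)P_E\|_{(K)}\lesssim(|v_i|+1)r^{d/p}K^{1/p'}Z,
\]
where
\[
Z=\big(\sigma+(N/K)^{1/p'}\big)A+\rho^{-d/p}K^{1/p}\mu(N,T).
\]
Since $t|E|\asymp K$ and $r^{-d}r^{d/p}K^{1/p'}\asymp t^{1/p'}$, Lemma \ref{lem:toe} gives
\[
\|v_i\cdot\partial x_{\le R}\|_{(t)}\lesssim(|v_i|+1)t^{1/p'}Z.
\]
Each $\partial_jx$ is a fixed linear combination of the $v_i\cdot\partial x$. Taking the supremum over $t$ and $R$, we obtain $A\le C_0Z$, where $C_0\geq1$ depends only on $d,p,\chi$ and $v_1,\dots,v_d$.

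Now choose $\sigma\le(4C_0)^{-1}$, which fixes $\rho$, and take $K=(4C_0)^{p'}N$. Then
\[
A\le\tfrac12A+C_gN^{1/p}\mu(N,T).
\]
Since $A$ is finite, we conclude that $A_N(x)\le A\le2C_gN^{1/p}\mu(N,T)$. As $t\mu(t,y)\le\|y\|_{(t)}$, this proves the theorem for annular $x\in\calM$.

\emph{Step 3: the general case.} By Lemma \ref{lem:apr}, Step 2 applies to $x^\delta$. Its commutator $T^\delta$ tends to $T$ in operator norm, by Lemma \ref{lem:app}(i). Lemma \ref{lem:apr}, applied to $x-x^\delta$, then shows that $\partial_j(x^\delta)_{\le R}\to\partial_jx_{\le R}$ in $\calM$ for each $R$. Singular values are continuous in the operator norm, so we may let $\delta\to0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{s:proof}
We now combine the results of the preceding sections. When $\nabla g$ is locally integrable, let $W$ denote the right side of \eqref{eq:weyl}. We first determine when it is finite.

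\begin{lemma}\label{lem:W}
Let $g$ be nondegenerate and of order $\epsilon$, with $\nabla g$ locally integrable. If $W<\infty$, then $\|\partial x\|_p\lesssim_gW^{1/p}$, and either $\partial x=0$ or $\nabla g\in L_{p,\infty}(\RR^d)$.
\end{lemma}

\begin{proof}
By nondegeneracy, there are $f_j\in L_\infty(\BS^{d-1})$ such that $\int f_j\nabla g\,dS$ is the $j$-th unit vector. For Schwartz $y$,
\[
|\langle\partial_jx,y\rangle|=\Big|\int_{\BS^{d-1}} f_j(s)\langle\nabla g(s)\cdot\partial x,y\rangle\,dS(s)\Big|\lesssim_gW^{1/p}\|y\|_{p'}.
\]
This proves the first assertion. If $\partial x\neq0$, then $\partial_1x,\dots,\partial_dx$ are linearly independent, by Lemma \ref{lem:deg}(iii). Hence $\|v\cdot\partial x\|_p\gtrsim_x|v|$ for $v\in\CC^d$, and so $\nabla g\in L_p(\BS^{d-1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Suppose first that $g$ is degenerate. By Lemma \ref{lem:deg}(ii), the limit in \eqref{eq:weyl} is $0$ if $T=0$, and is infinite otherwise. If $T=0$, then $W=0$ by Lemma \ref{lem:deg}(i). Conversely, let $W<\infty$. For Schwartz $y$ and $v=\langle\partial x,y\rangle$, the function $v\cdot\nabla g$ is $p$-integrable on the sphere, and so lies in $L_{p,\infty}(\RR^d)$. It vanishes by Lemma \ref{lem:deg}(ii), and therefore $T=0$ by Lemma \ref{lem:deg}(i). This proves \eqref{eq:weyl} in the degenerate case.

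From now on, $g$ is nondegenerate. For $\lambda=h^{d/p}$, the functions $g_h$ and $\lambda^{-1}g$ differ by a constant. Hence
\begin{equation}\label{eq:sc1}
[g_h(\calD),x]=\lambda^{-1}T,\qquad h^d=\lambda^p.
\end{equation}
If the $\partial_jx$ are measurable operators, polar coordinates give, for $\lambda'>0$,
\begin{equation}\label{eq:sc2}
n(\lambda',\nabla g\cdot\partial x)=\int_{\BS^{d-1}}\int_0^\infty n\big(\lambda'r^{d/p},\nabla g(s)\cdot\partial x\big)r^{d-1}\,dr\,dS(s)=(\lambda')^{-p}W.
\end{equation}

\emph{The case $W<\infty$.} If $\partial x=0$, both sides of \eqref{eq:weyl} vanish. Otherwise, Lemma \ref{lem:W} allows us to apply Proposition \ref{prop:semi}(i). Together with \eqref{eq:sc1} and \eqref{eq:sc2}, it gives $\lambda^pn(\lambda,T)\to W$ as $\lambda\to0$. This is \eqref{eq:weyl}.

\emph{The case $W=\infty$.} Suppose, to get a contradiction, that
\[
\ell=\liminf_{N\to\infty}N^{1/p}\mu(N,T)<\infty.
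\]
Then $T$ is compact. Letting $N\to\infty$ along a suitable sequence in Theorem \ref{thm:one}, we obtain $\|\partial_jx_{\le R}\|_{p,\infty}\le C_g\ell$ for every $R$. Fix $1<q_0<p<q_1<\infty$. The elements $\partial_jx_{\le R}$ are bounded in the reflexive space $X=L_{q_0}+L_{q_1}$, and they tend to $\partial_jx$ as distributions when $R\to\infty$. Hence $\partial x\in X^d$.

Let $E_l$ and $\gamma_l$ be as in \eqref{eq:lusin}. Since $g_h=(\gamma_l)_h$ a.e.\ on $E_l/h$, Lemma \ref{lem:comp}(iii) and \eqref{eq:sc1} give
\[
\lambda^{-1}P_{E_l/h}TP_{E_l/h}=\calC_{(\gamma_l)_h,E_l/h}(\partial x).
\]
Compression does not increase singular values. So, by Proposition \ref{prop:semi}(ii),
\[
\liminf_{\lambda\to0}\lambda^pn(\lambda,T)\ge\int_{E_l}n(1,\nabla g(\xi)\cdot\partial x)\,d\xi.
\]
We have $\one_{E_l}\to1$ almost everywhere. By Fatou's lemma and \eqref{eq:sc2}, the right side tends to $W=\infty$. Therefore $t\mu(t,T)^p\to\infty$, which contradicts $\ell<\infty$.
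\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Suppose that $g$ and $x$ are nonconstant, $\nabla g\in L_{p,\infty}$ and $x\in\dW^1_p$. Then $g$ is nondegenerate, by Lemma \ref{lem:deg}(ii). By Lemma \ref{lem:W}, part (i) and Proposition \ref{prop:up},
\[
0<\|\partial x\|_p\lesssim_gW^{1/p}\le\|T\|_{p,\infty}\lesssim_g\|\partial x\|_p.
\]

Conversely, let $0\ne T\in\calL_{p,\infty}$. By Lemma \ref{lem:deg}, $g$ is nondegenerate, and the vectors $\langle\partial x,y\rangle$ with $\widehat y\in C_c^\infty(\RR^d)$ span $\CC^d$. Fix such a $y$, an open ball $B$, and $\psi\in C_c^\infty(\RR^d)$ equal to one on $B$. For $\phi\in C_c^\infty(B)$, the operator $S=\phi_L(\calD)y\psi_L(\calD)$ satisfies, by \eqref{eq:kss},
\[
\|S\|_\infty\lesssim_{y,\psi}\|\phi\|_\infty,\qquad\|S\|_1\lesssim_{y,\psi}L^d\|\phi\|_2.
\]
By \eqref{eq:K} and \eqref{eq:weak}, we have $|\Tr(TS)|\le p'\|T\|_{p,\infty}\|S\|_\infty^{1/p}\|S\|_1^{1/p'}$. Using \eqref{eq:lim} for $d$ suitable choices of $y$, we obtain
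\[
|\langle\nabla g,\phi\rangle|\le C\|\phi\|_\infty^{1/p}\|\phi\|_2^{1/p'},\qquad\phi\in C_c^\infty(B),
\]
with $C$ independent of $\phi$. So $\nabla g$ is a measure on $B$, whose total variation on an open set $O\subset B$ is at most a constant times $|O|^{1/(2p')}$. This measure is absolutely continuous, and hence $\nabla g$ is locally integrable. Part (i) now gives $W<\infty$. Since $\partial x\ne0$, Lemma \ref{lem:W} shows that $x\in\dW^1_p$ and $\nabla g\in L_{p,\infty}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The multiplier of $I_\epsilon$ is nondegenerate and of order $\epsilon$, and its gradient on the sphere is $s$. So the formula is \eqref{eq:weyl}. Condition (i) makes its right side finite, which gives (iii) by Lemma \ref{lem:W}. Proposition \ref{prop:up} shows that (iii) implies (ii), and (ii) clearly implies (i).
\end{proof}

\end{document}
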